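\documentclass[10pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\rmN{\mathrm{N}}
\def\rmh{\mathrm{h}}
\def\calE{\mathcal{E}}
\def\calEtilde{\tilde{\mathcal{E}}}
\newcommand{\house}[1]{\overline{|#1|}}

\newtheorem*{conjecture}{\indent Conjecture}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}

\begin{document}

\hfill{\it Claude. Autonomous unpublished manuscript}

\bigskip

\begin{center}
{\Large\bf A short proof of an effective bound\\[1mm]
for Thue equations twisted by units}
\end{center}

\section*{Abstract}
Consider a number field $K=\Q(\alpha)$ of degree $\ge 3$ and, for each unit $\varepsilon$ such that $\alpha\varepsilon$ generates $K$, the irreducible binary form $F_\varepsilon$ attached to $\alpha\varepsilon$. Levesque and Waldschmidt bounded the solutions $(x,y,\varepsilon)$ of $|F_\varepsilon(x,y)|\le m$ by an effective power of $m$, under a hypothesis on the moduli of the conjugates of $\alpha\varepsilon$. We give a short proof of their theorem in full strength. Linear forms in logarithms enter through a single lemma, which says that two algebraic integers of small norm cannot be close to each other. The theorem follows by applying it to two explicit pairs of numbers.

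\medskip
\noindent
{\small AMS Classification: Primary 11D59. Secondary 11D61, 11J86.}

\section{The conjecture and the main theorem}\label{S:intro}

Fix a number field $K=\Q(\alpha)$ of degree $d\ge 3$, with ring of integers $\Z_K$, and call $\calE^{(\alpha)}$ the set of those $\varepsilon\in\Z_K^\times$ for which $\alpha\varepsilon$ generates $K$. For such a unit, let $f_\varepsilon$ be the minimal polynomial of $\alpha\varepsilon$ over $\Z$, with positive leading coefficient, and put $F_\varepsilon(X,Y)=Y^df_\varepsilon(X/Y)$. We write $\rmh$ for the absolute logarithmic height, and $\house{\gamma}$ for the {\it house} of $\gamma$, that is, the largest modulus of a conjugate of $\gamma$. The following problem was raised by Levesque and Waldschmidt \cite{LW}.

\begin{conjecture}
For some effectively computable $\kappa_0=\kappa_0(\alpha)$, the conditions $m\ge2$, $(x,y,\varepsilon)\in\Z^2\times\calE^{(\alpha)}$, $xy\ne0$ and $|F_\varepsilon(x,y)|\le m$ imply
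$$
\max\{|x|,\;|y|,\;e^{\rmh(\alpha\varepsilon)}\}\le m^{\kappa_0}.
$$
\end{conjecture}

They showed in \cite{LW1}, by means of the subspace theorem and hence ineffectively, that there are finitely many solutions for each $m$. They obtained the conjectured bound for complex cubic fields in \cite{LW2}, and for all fields with at most one real embedding in \cite{LW3}. For an arbitrary field they proved it in \cite{LW} for the following units. Given $\nu\in\,]0,1[$, let $\calE_\nu^{(\alpha)}$ consist of the $\varepsilon\in\calE^{(\alpha)}$ such that
$$
|\varphi_1(\alpha\varepsilon)|=\house{\alpha\varepsilon}
\quad\hbox{and}\quad
|\varphi_2(\alpha\varepsilon)|\ge\house{\alpha\varepsilon}^{\,\nu}
$$
for some embeddings $\varphi_1\ne\varphi_2$ of $K$ into $\C$, and put
$$
\calEtilde_\nu^{(\alpha)}=\{\varepsilon\in\calE_\nu^{(\alpha)}\;\mid\;\varepsilon^{-1}\in\calE_\nu^{(1/\alpha)}\}.
$$

\begin{theorem}[Levesque and Waldschmidt]\label{T:main}
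For $0<\nu<1$, one can compute effectively, in terms of $\alpha$ and $\nu$, positive constants $\kappa_1$ and $\kappa_2$ such that the following holds whenever $m\ge2$, $(x,y,\varepsilon)\in\Z^2\times\calE^{(\alpha)}$ and $|F_\varepsilon(x,y)|\le m$.

{\rm(a)} If $\varepsilon\in\calE_\nu^{(\alpha)}$ and $0<|x|\le|y|$, then
$\max\{|y|,\,e^{\rmh(\alpha\varepsilon)}\}\le m^{\kappa_1}$.

{\rm(b)} If $\varepsilon\in\calEtilde_\nu^{(\alpha)}$ and $xy\ne0$, then
$\max\{|x|,\,|y|,\,e^{\rmh(\alpha\varepsilon)}\}\le m^{\kappa_2}$.
\end{theorem}

Our aim is a simpler proof of Theorem \ref{T:main}. We deduce it from two inequalities which hold for every solution, whatever the position of the conjugates. For an element $u$ of a number field $L$, let $\rmN_L(u)$ be the absolute value of its norm from $L$ to $\Q$.

\begin{proposition}\label{P:two}
Let $\delta>0$. There are effectively computable positive constants $\kappa_3=\kappa_3(K)$ and $\kappa_4=\kappa_4(K,\delta)$ for which the following is true. Let $\gamma\in\Z_K$ generate $K$, and number its conjugates so that
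$$
A=|\gamma_1|\ge|\gamma_2|\ge\dots\ge|\gamma_d|.
$$
Let $x,y$ be nonzero rational integers and let $M\ge\max\{3,\,\rmN_K(\gamma),\,\rmN_K(x-\gamma y)\}$. Then
\begin{equation}\label{E:xy}
\max\{|x|,\,|y|\}\le (AM)^{\kappa_3}
\end{equation}
and
\begin{equation}\label{E:gamma2}
|\gamma_2|\le M^{\kappa_4}A^{\delta}\,|x/y|.
\end{equation}
\end{proposition}

If $|\gamma_2|\ge A^\nu$ and $|x/y|$ is bounded, then (\ref{E:gamma2}) with $\delta=\nu/2$ bounds $A$, and (\ref{E:xy}) bounds $x$ and $y$. This is essentially Theorem \ref{T:main}.

\medskip

The only earlier proof of Theorem \ref{T:main} known to us is the original one, and we owe to it the two expressions that we estimate. In the notation of \S\ref{S:parameters}, they are Siegel's identity \cite[Lemma 5]{LW} and the quotient $\gamma_2\beta_1/\gamma_1\beta_2$ \cite[Lemma 9]{LW}. That proof first reduces, by Lemmas 15 and 17 of \cite{LW3}, to the case where the heights of $\alpha\varepsilon$ and of $x-\alpha\varepsilon y$ are both large compared with $\log m$. It then follows four privileged embeddings and four sets of embeddings, and compares the conjugates of $\alpha\varepsilon$ with the one nearest to $x/y$. It has nine lemmas of its own, and it sets up five linear forms in logarithms, counting the two in \cite{LW3}. Here there is no such reduction, the root nearest to $x/y$ is never compared with the other roots, and Proposition \ref{P:two} is obtained from one lemma without any division into cases.

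The inequality (\ref{E:xy}) is not new: it is a bound of Baker--Fel'dman type, made explicit by Bugeaud and Gy\H{o}ry \cite{BG}. We prove it nevertheless, as this takes a few lines. Its use before the estimation of a second linear form occurs in \cite{LW4}, for twists by the powers of one unit, and in the work of Hilgart and Ziegler \cite{HZ}, for $m=1$ and twists subject to a rank condition. Neither of these results contains Theorem \ref{T:main}, and both proofs proceed by cases according to the root nearest to $x/y$. Our Lemma \ref{L:separation} is a convenient form of a theorem of Baker \cite{Ba}. The idea of using such a statement, with an arbitrarily small exponent, as the sole diophantine tool is found in \cite{Bo}, \cite{BB} and \cite[\S1]{CDT}.

\medskip

{\bf Plan of the proof.}
Lemma \ref{L:separation} is proved in \S\ref{S:tools}. After fixing the notation in \S\ref{S:parameters}, we apply it in \S\ref{S:B} to get (\ref{E:xy}) and in \S\ref{S:gamma2} to get (\ref{E:gamma2}). Theorem \ref{T:main} is deduced in \S\ref{S:proof}. The last section, which is not needed for Theorem \ref{T:main}, draws two more consequences, one of them being the main theorem of \cite{LW3}.

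\section{Tools}\label{S:tools}

All the constants $\kappa_i$ are positive and effectively computable. Concerning heights, we need only $\rmh(uv)\le\rmh(u)+\rmh(v)$, $\rmh(1/u)=\rmh(u)$, and $\rmh(u)\le\log\house{u}$ for a nonzero algebraic integer $u$.

\subsection{Linear forms in logarithms}

Besides Dirichlet's unit theorem, we quote one result, the standard lower bound on which \cite{LW} also rests. It is a special case of \cite[Theorem 9.1]{W}; for this multiplicative wording, see \cite[Corollary 9]{LW3}.

\begin{proposition}\label{P:Baker}
Let $\eta_1,\dots,\eta_s$ be nonzero elements of a subfield of $\C$ of degree $D$ over $\Q$, and let $c_1,\dots,c_s\in\Z$ satisfy $\eta_1^{c_1}\cdots\eta_s^{c_s}\ne1$. If the real numbers $H_1,\dots,H_s,C$ satisfy
$$
\max\{1,\rmh(\eta_j)\}\le H_j\le H_s
\quad\hbox{and}\quad
C\ge\max\{2,\;|c_j|H_j/H_s\}\qquad(1\le j\le s),
$$
then
$$
\log|\eta_1^{c_1}\cdots\eta_s^{c_s}-1|\ge-\kappa_5H_1\cdots H_s\log C,
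$$
where $\kappa_5$ depends only on $s$ and $D$.
\end{proposition}

\subsection{Separation of integers of small norm}

\begin{lemma}\label{L:separation}
Let $L\subset\C$ be a number field and let $\delta>0$. There is a constant $\kappa_6(\delta)$, depending only on $L$ and $\delta$, such that, for $M\ge3$ and $Z\ge1$, any two distinct nonzero integers $u,v$ of $L$ with $\rmN_L(u),\rmN_L(v)\le M$ and $\house{u},\house{v}\le Z$ satisfy
$$
|u|\le M^{\kappa_6(\delta)}Z^{\delta}\,|u-v|.
$$
\end{lemma}

\begin{proof}
The constants $\kappa_7,\dots,\kappa_{10}$ will depend only on $L$. Put $D=[L:\Q]$ and consider the homomorphism
$$
\lambda:L^\times\to\R^D,\qquad
\lambda(w)=\Bigl(\log|\sigma(w)|-\frac1D\log\rmN_L(w)\Bigr)_{\sigma:L\to\C}.
$$
By Dirichlet's theorem there are units $\eta_1,\dots,\eta_r$ of $L$, which can be found effectively, whose images form a basis of the real vector space spanned by $\lambda(L^\times)$.

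The coordinates of $\lambda(u)$ are at most $\log Z$ and add up to $0$, so their absolute values are at most $D\log Z$. Hence $\lambda(u)=\sum t_j\lambda(\eta_j)$ with real $t_j$ satisfying $|t_j|\le\kappa_7\log Z$. Round each $t_j$ towards $0$ to an integer $a_j$, and write $u=\eta_1^{a_1}\cdots\eta_r^{a_r}\rho$. Then $\rho$ is an integer of $L$ with $\rmN_L(\rho)\le M$, and $\lambda(\rho)=\sum(t_j-a_j)\lambda(\eta_j)$ is bounded in terms of $L$. Therefore $\rmh(\rho)\le\log\house{\rho}\le\kappa_8\log M$. Treating $v$ in the same way and dividing, we find
$$
v/u=\eta_1^{c_1}\cdots\eta_r^{c_r}\eta_{r+1}
\quad\hbox{with}\quad
|c_j|\le\kappa_9\log Z\quad(1\le j\le r),\qquad \rmh(\eta_{r+1})\le\kappa_9\log M,
$$
where we may take $\kappa_9\ge\max\{1,\rmh(\eta_1),\dots,\rmh(\eta_r)\}$.

Put $t=\log Z/\log M$. Proposition \ref{P:Baker}, with $s=r+1$, $c_s=1$ and
$$
H_1=\dots=H_r=\kappa_9,\qquad H_s=\kappa_9\log M,\qquad C=2+\kappa_9t,
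$$
gives $\log|v/u-1|\ge-\kappa_{10}(\log M)\log(2+\kappa_9t)$. Choose $\kappa_6(\delta)$ so that $\kappa_{10}\log(2+\kappa_9t)\le\kappa_6(\delta)+\delta t$ for all $t\ge0$. Then $|v/u-1|\ge M^{-\kappa_6(\delta)}Z^{-\delta}$.
\end{proof}

\section{Parameters and elimination}\label{S:parameters}

In \S\S\ref{S:parameters}--\ref{S:gamma2} we prove Proposition \ref{P:two}, whose notation we keep. Lemma \ref{L:separation} will be used in the field $L=\Q(\gamma_1,\dots,\gamma_d)$. This is the Galois closure of $K$, so it does not depend on $\gamma$. Put
$$
D=[L:\Q],\qquad \beta_i=x-\gamma_iy,\qquad B=\max_{1\le i\le d}|\beta_i|,\qquad P=(2AM)^D.
$$
The numbers $\gamma_i$, $\beta_i$ and $\gamma_i-\gamma_j$ ($i\ne j$) are nonzero integers of $L$, with houses at most $A$, $B$ and $2A$ respectively. In particular $A\ge1$ and $B\ge1$. We have
\begin{equation}\label{E:trivial}
\rmN_L(\gamma_i),\,\rmN_L(\beta_i)\le M^D,\qquad
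\rmN_L(\gamma_i-\gamma_j)\le(2A)^D,\qquad
|\gamma_i-\gamma_j|\ge 1/P,
\end{equation}
the last inequality because $1\le\rmN_L(\gamma_i-\gamma_j)\le(2A)^{D-1}|\gamma_i-\gamma_j|$.

Expanding both sides, one checks that for any $z\in\C$,
\begin{equation}\label{E:identity}
(\gamma_j-z)\beta_i-(\gamma_i-z)\beta_j=(\gamma_j-\gamma_i)(x-zy).
\end{equation}
We shall take for $u$ and $v$ the two products on the left, first with $z$ a third conjugate of $\gamma$ (this is Siegel's identity), then with $z=0$.

\section{Upper bounds for $B$, $|x|$, $|y|$ in terms of $A$}\label{S:B}

Since $d\ge3$, we can choose distinct indices $i,j,k$ such that $|\beta_i|=B$ and $|\beta_k|$ is minimal. From $|\beta_1\cdots\beta_d|\le M$ we get $|\beta_k|\le M$. Let
$$
u=(\gamma_j-\gamma_k)\beta_i,\qquad v=(\gamma_i-\gamma_k)\beta_j.
$$
By (\ref{E:identity}) we have $u-v=(\gamma_j-\gamma_i)\beta_k$, so $0<|u-v|\le2AM\le P$. The houses of $u$ and $v$ are at most $2AB\le PB$. By (\ref{E:trivial}), their norms are at most $P$, and $|u|\ge B/P$. Lemma \ref{L:separation} with the exponent $1/2$ gives
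$$
B/P\le P^{\kappa_6(1/2)}(PB)^{1/2}P,
\quad\hbox{that is,}\quad
B\le P^{2\kappa_6(1/2)+5}.
$$
Moreover $|y|=|\beta_1-\beta_2|/|\gamma_1-\gamma_2|\le2BP$ and $|x|\le B+A|y|\le3ABP$. Thus $AB$, $|x|$ and $|y|$ are all at most $BP^2$. As $P\le(AM)^{2D}$, we obtain
\begin{equation}\label{E:AB}
\max\{AB,\,|x|,\,|y|\}\le(AM)^{\kappa_3}
\quad\hbox{with}\quad
\kappa_3=2D\bigl(2\kappa_6(1/2)+7\bigr).
\end{equation}
This proves (\ref{E:xy}).

\section{Upper bound for $|\gamma_2|$}\label{S:gamma2}

Now let
$$
u=\gamma_1\beta_2,\qquad v=\gamma_2\beta_1.
$$
By (\ref{E:identity}) we have $u-v=(\gamma_1-\gamma_2)x$, so $0<|u-v|\le2A|x|$. The norms of $u$ and $v$ are at most $M^{2D}$; the point is that, this time, the bound does not involve $A$. By (\ref{E:AB}), their houses are at most $(AM)^{\kappa_3}$. Lemma \ref{L:separation} with the exponent $\delta/\kappa_3$ gives
\begin{equation}\label{E:T}
|u|\le T\,|u-v|,
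\quad\hbox{where}\quad
T=M^{2D\kappa_6(\delta/\kappa_3)}(AM)^{\delta}\ge1.
\end{equation}
Since $|u|=A|\beta_2|$, this yields $|\beta_2|\le2T|x|$, and so
$$
|\gamma_2y|\le|x|+|\beta_2|\le3T|x|.
$$
Finally $3T\le M^{\kappa_4}A^\delta$ with $\kappa_4=2D\kappa_6(\delta/\kappa_3)+\delta+1$. This proves (\ref{E:gamma2}) and Proposition \ref{P:two}.\qed

\section{Proof of the main theorem}\label{S:proof}

Fix an integer $q\ge2$ such that $q\alpha\in\Z_K$. Let $m\ge2$, and let $(x,y,\varepsilon)\in\Z^2\times\calE^{(\alpha)}$ satisfy $xy\ne0$ and $|F_\varepsilon(x,y)|\le m$. The leading coefficient of $f_\varepsilon$ being at least $1$, we have $\rmN_K(x-\alpha\varepsilon y)\le m$. Hence Proposition \ref{P:two} applies to the pair $(qx,y)$, with
$$
\gamma=q\alpha\varepsilon,\qquad A=q\,\house{\alpha\varepsilon},\qquad M=q^d\,\rmN_K(q\alpha)\,m.
$$
We have $e^{\rmh(\alpha\varepsilon)}\le qA$ and, by (\ref{E:xy}), $\max\{|x|,|y|\}\le(AM)^{\kappa_3}$. Since $m\ge2$, both $q$ and $M$ are at most $m^{\kappa_{11}}$, with $\kappa_{11}$ depending only on $\alpha$. So {\it it suffices to bound $A$ by an effective power of $M$}.

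\medskip

(a) If $\varepsilon\in\calE_\nu^{(\alpha)}$, then $|\gamma_2|\ge q(A/q)^\nu\ge A^\nu$. If also $|x|\le|y|$, then (\ref{E:gamma2}) with $\delta=\nu/2$ gives $A^\nu\le qM^{\kappa_4}A^{\nu/2}$. As $q\le M$, we get $A\le M^{2(\kappa_4+1)/\nu}$, as required.

\medskip

(b) Let $\varepsilon\in\calEtilde_\nu^{(\alpha)}$. When $|x|\le|y|$, use (a). When $|y|<|x|$, note that the form attached to $\alpha^{-1}\varepsilon^{-1}$ is $\pm F_\varepsilon(Y,X)$, that $\varepsilon^{-1}\in\calE_\nu^{(1/\alpha)}$ and that $\rmh(\alpha^{-1}\varepsilon^{-1})=\rmh(\alpha\varepsilon)$, and use (a) for $1/\alpha$ and the triple $(y,x,\varepsilon^{-1})$. Thus (b) holds with $\kappa_2=\max\{\kappa_1(\alpha,\nu),\kappa_1(1/\alpha,\nu)\}$.\qed

\section{Two further consequences}\label{S:further}

We stay in the setting of the first paragraph of \S\ref{S:proof}, so that now $\beta_i=qx-\gamma_iy$. The inequality (\ref{E:T}) holds for any distinct nonzero integers $u,v$ of $L$ with norms at most $M^{2D}$ and houses at most $AB$. Here are two other choices.

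\subsection{Another set of units}

{\it For $0<\nu<1$, the bound of Theorem {\rm\ref{T:main}(b)} holds, with a suitable effective $\kappa_2(\alpha,\nu)$, for all $\varepsilon\in\calE^{(\alpha)}$ such that $|\gamma_2/\gamma_{d-1}|\ge\house{\alpha\varepsilon}^{\,\nu}$.} (For the powers of one unit, the analogous ratio appears in \cite{LW4}.)

Indeed, (\ref{E:T}) with $u=\beta_d$ and $v=\beta_{d-1}$ gives $|\beta_d|\le2T|\gamma_{d-1}y|$, whence $|qx|\le3T|\gamma_{d-1}y|$. Together with $|\gamma_2y|\le3T|qx|$, this gives
$$
(A/q)^\nu\le|\gamma_2/\gamma_{d-1}|\le(3T)^2\le M^{2\kappa_4}A^{2\delta},
$$
and the choice $\delta=\nu/4$ bounds $A$ by a power of $M$.

\subsection{Fields with at most one real embedding}

{\it If $K$ has at most one real embedding, the Conjecture is true.} This is the main theorem of \cite{LW3}.

Passing to $1/\alpha$ if necessary, assume $|x|\le|y|$, and take $\delta=1/(2d)$. If $\gamma_1$ is not real, then $|\gamma_2|=A$ and (\ref{E:gamma2}) bounds $A$. Otherwise $\gamma_i\ne\overline{\gamma_i}$ for each $i\ge2$, and (\ref{E:T}) with $u=\gamma_i$ and $v=\overline{\gamma_i}$ gives $|\gamma_iy|\le T|\beta_i-\overline{\beta_i}|\le2T|\beta_i|$. Hence $1\le|qx|\le3T|\beta_i|$ for $i\ge2$, so $|\beta_1|\le M(3T)^{d-1}$ and
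$$
A\le|qx/y|+|\beta_1|\le q+M^{1+d\kappa_4}A^{1/2}.
$$
Again $A$ is bounded by a power of $M$.

\end{document}
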